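\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\subset}{\subseteq}
\setenumerate{label=(\alph*)}

\title{Regularity inheritance along embeddings in pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every graph $H$ we determine, up to an additive term $O(\chi(H))$, the bijumbledness exponent at which regularity is inherited while $H$ is embedded vertex by vertex in an arbitrary order. It is half the largest order of a complete bipartite subgraph of $H$. The resulting counting lemma halves the exponent of Conlon, Fox and Zhao for almost all graphs, and is asymptotically optimal for nearly complete graphs of sublinear chromatic number. Bounded degree graphs of linear order can be embedded at the same exponent.
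\end{abstract}

\maketitle

\section{Introduction}

A typical application of the Regularity Method partitions a graph into regular pairs and then embeds a target graph $H$ into these pairs, one vertex at a time. Each embedded vertex shrinks the sets available to its neighbours, and the argument can continue as long as the shrunken sets inherit regularity. In dense graphs they do so automatically. In sparse graphs they need not, and one therefore works in a subgraph $G$ of a pseudorandom graph $\Gamma$.

\begin{definition}[regular, bijumbled]
Let $U$ and $W$ be disjoint vertex sets and let $0<p<1$. Their \emph{$p$-density} in $G$ is $d_p(U,W):=e_G(U,W)/(p|U||W|)$. The pair is \emph{$(\eps,p)$-regular} in $G$ if $d_p(U',W')=d_p(U,W)\pm\eps$ whenever $U'\subset U$ and $W'\subset W$ contain at least an $\eps$-fraction of $U$ and $W$. It is \emph{$(p,\beta)$-bijumbled} in $\Gamma$ if all $U'\subset U$ and $W'\subset W$ satisfy
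\[\big|e_\Gamma(U',W')-p|U'||W'|\big|\le\beta\sqrt{|U'||W'|}\,.\]
\end{definition}

We say that a result has \emph{exponent} $k$ if it applies whenever $\beta\le cp^k\sqrt{|U||W|}$ for a small constant $c$. Conlon, Fox and Zhao~\cite{CFZ} proved a one-sided Counting Lemma for every graph $H$, with exponent $d_2(H)+3$. Here $d_2(H)$ is the least $d$ for which $V(H)$ has an order such that, for each edge $uv$ with $u$ before $v$, at most $2d$ edges join $\{u,v\}$ to vertices before $u$. Allen, B\"ottcher, Skokan and Stein~\cite{ABSS} sharpened the Inheritance Lemmas of~\cite{CFZ} for the neighbourhood of one vertex, and obtained better exponents for some $H$.

In both papers, each embedded common neighbour of two adjacent vertices raises the exponent by one. For a nearly complete graph on $t$ vertices this leads to an exponent of about $t$. A long-standing conjecture (see~\cite{SSV,CFZ,Morris}) predicts that there are $K_t$-free $(p,O(p^{t-1}n))$-bijumbled graphs on $n$ vertices, which would make this essentially optimal for cliques. Such graphs were found for $t=3$ by Alon~\cite{Alon} and for $t=4$ by Han, Ihringer and Van Maldeghem~\cite{HIVM}. For general $t$, the construction of Bishnoi, Ihringer and Pepe~\cite{BIP} reaches the exponent $t/2$.

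We show that pairwise non-adjacent vertices cost only one half each, and that costs add up only within a complete bipartite subgraph of $H$. Call $S\subset V(H)$ a \emph{join} if it has a partition into two non-empty sets with all edges between them present in $H$. Let $b(H)$ be the largest size of a join, and let
\[k(H):=3+\max_{S\text{ a join}}\Big(\tfrac12|S|+4\chi\big(H[S]\big)\Big)\le\tfrac12b(H)+4\chi(H)+3\,.\]
For edgeless $H$ we put $k(H)=3$.

\begin{definition}[setup, random greedy embedding]
An \emph{$(H,p,\gamma,\eps)$-setup} consists of graphs $G\subset\Gamma$ and non-empty vertex sets $(V_u)_{u\in V(H)}$ such that, for each $uv\in E(H)$, the sets $V_u$ and $V_v$ are disjoint, $(p,\gamma\sqrt{|V_u||V_v|})$-bijumbled in $\Gamma$, and $(\eps,p)$-regular in $G$. We write $d_{uv}$ for their $p$-density in $G$.

Suppose that some vertices $u$ of $H$ have been given images $x_u\in V_u$. For any other vertex $v$, let $J(v)$ be the set of its embedded neighbours. The \emph{candidate sets} $C_\Gamma(v)$ and $C_G(v)$ consist of the vertices of $V_v$ adjacent to all $x_u$ with $u\in J(v)$, in $\Gamma$ and in $G$ respectively. Given an order of $V(H)$, the \emph{random greedy embedding} chooses each $x_v$ in turn uniformly from $C_\Gamma(v)$, or from $V_v$ if $C_\Gamma(v)$ is empty.
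\end{definition}

Our main result is the following.

\begin{theorem}[Inheritance Theorem]\label{thm:main}
For each graph $H$ and $\eta>0$ there are $\eps,c>0$ such that the following holds for all $0<p<1$. Run the random greedy embedding, in any order, in an $(H,p,cp^{k(H)},\eps)$-setup. With probability at least $1-\eta$, at all times and for every unembedded vertex $v$,
\begin{enumerate}
\item $|C_\Gamma(v)|=(1\pm\eta)p^{|J(v)|}|V_v|$,
\item $|C_G(v)|=\big(\prod_{u\in J(v)}d_{uv}\pm\eta\big)p^{|J(v)|}|V_v|$, and
\item for each unembedded neighbour $u$ of $v$ there is $C'\subset C_\Gamma(u)$ with $|C'|\ge(1-\eta)|C_\Gamma(u)|$ such that $\big(C',C_\Gamma(v)\big)$ is $(\eta,p)$-regular in $G$, with $p$-density $d_{uv}\pm\eta$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:lower} below shows that this fails at all exponents smaller than $\frac12b(H)-1$. So for every graph of bounded chromatic number the optimal exponent is determined up to an additive constant. If $H$ is $K_r$-free, then the Erd\H{o}s--Szekeres bound gives $\chi(H[S])=O_r(|S|^{1-1/(r-1)})$. Hence for fixed $r$ the optimal exponent is $(\frac12+o(1))b(H)$ as $b(H)\to\infty$.

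\subsection{Applications}

\subsubsection*{Counting Lemmas}
Let $n(H;G)$ be the number of homomorphisms from $H$ to $G$ which send each $u$ into $V_u$. If the sets $V_u$ are pairwise disjoint, these are copies of $H$.

\begin{theorem}[One-sided Counting Lemma]\label{thm:count}
For each graph $H$ and $\xi>0$ there are $\eps,c>0$ such that, for all $0<p<1$, every $(H,p,cp^{k(H)},\eps)$-setup satisfies
\[n(H;G)\ge\Big(\prod_{uv\in E(H)}d_{uv}-\xi\Big)p^{e(H)}\prod_{u\in V(H)}|V_u|\,.\]
\end{theorem}

Almost all graphs $H$ on $t$ vertices have all degrees $(\frac12+o(1))t$, all codegrees $(\frac14+o(1))t$, chromatic number $o(t)$, and no independent set or balanced complete bipartite subgraph on $\log^2t$ vertices. It follows that
\[k(H)=\big(\tfrac14+o(1)\big)t\,,\qquad\text{whereas}\qquad d_2(H)=\big(\tfrac12+o(1)\big)t\,.\]
The same factor of two is gained for nearly complete graphs, which have $d_2(H)=(1-o(1))t$. For these, Theorem~\ref{thm:lower}(c) gives a matching lower bound.

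\begin{corollary}\label{cor:near}
For graphs $H$ with $t$ vertices, $o(t^2)$ non-edges and chromatic number $o(t)$, the infimum of the exponents at which the one-sided Counting Lemma holds is $(\frac12+o(1))t$.
\end{corollary}

For example, let $H$ be complete multipartite with $t$ vertices and parts of size $s$. Then $k(H)=t/2+4t/s+3$. Thus every $(p,O(\sqrt{pn}))$-bijumbled graph on $n$ vertices with
\[p\ge Cn^{-1/(t+8t/s+5)}\]
contains $H$, where $C$ is a large constant. The conjectured threshold for $K_t$, which has only $(s-1)t/2$ more edges, is $n^{-1/(2t-3)}$.

One-sided counting is also the input for the sparse removal, Erd\H{o}s--Stone--Simonovits and Ramsey theorems of~\cite{CFZ}, and Theorem~\ref{thm:count} can be used there in place of \cite[Theorem~1.14]{CFZ}.

\subsubsection*{Large graphs of bounded degree}
The same exponent suffices when $H$ has linear order.

\begin{theorem}[Embedding Lemma]\label{thm:embed}
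For each $\Delta\ge1$ and $0<d\le1$ there are $\eps,c>0$ such that the following holds for all $0<p<1$ and all graphs $H$ of maximum degree at most $\Delta$. In every $(H,p,cp^{k(H)},\eps)$-setup with all $d_{uv}\ge d$ and all $|V_u|\ge v(H)/c$, the graph $G$ contains a copy of $H$ with each $u$ in $V_u$.
\end{theorem}

If the codegrees and the chromatic number of $H$ are $o(\Delta)$, the exponent is at most $(\frac12+o(1))\Delta$. The Blow-up Lemma of~\cite{blowup}, which embeds spanning graphs and assumes nothing about codegrees, has exponent $\max\big(4,\frac12(3\Delta+1)\big)$.

\subsection{Optimality}

\begin{theorem}\label{thm:lower}\mbox{}
\begin{enumerate}
\item If $b(H)\ge3$, then Theorem~\ref{thm:main}(a) is false at every exponent $k<\frac12b(H)-1$.
\item If $H=K_t$ with $t\ge3$, then Theorem~\ref{thm:main}(a) is false at every exponent $k<t-2$.
\item If $H$ has $t$ vertices and $\bar e$ non-edges, and $D:=t-\lceil\sqrt{2t+2\bar e}\,\rceil\ge3$, then Theorem~\ref{thm:count} is false at every exponent $k<D/2$.
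\end{enumerate}
\end{theorem}

By (b), the term involving the chromatic number cannot be dropped from $k(H)$, although the coefficient $4$ is unlikely to be optimal. Our results give no improvement for cliques, so they do not decide the conjecture on $K_t$-free graphs. Nor do they improve the known exponents for very small graphs, such as the triangle, where H\`an~\cite{Han} showed that $3$ is optimal.

A Counting Lemma does not need every order to succeed, and for general $H$ we do not determine its optimal exponent. It would be interesting to know whether $b(H)$ can be replaced by $\Delta(H)$ in Theorem~\ref{thm:count}.

\subsection*{Organisation}
Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim} translates our hypotheses into statements about weighted graphs. Sections~\ref{sec:indep} and~\ref{sec:order} contain the two main lemmas. Theorems~\ref{thm:main} and~\ref{thm:count} are proved in Section~\ref{sec:inherit}, Theorem~\ref{thm:embed} in Section~\ref{sec:embed}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

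\subsection*{Notation}
Throughout, $q:=1/p$. We write $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$. All probability spaces are finite, and vertex sets carry the uniform measure unless we reweight them. To \emph{reweight} a space by $w\ge0$ is to multiply its measure by $w/\E w$. We write $o(1)$ for a quantity which tends to zero with the smallness parameters of the statement at hand ($\kappa$, or $\eps$ and $c$). This convergence is uniform in $p$ and in the host graphs, while $H$ and the other constants stay fixed.

\section{Proof Overview}\label{sec:overview}

As in~\cite{ABSS}, we detect irregularity by counting copies of $C_4$. We measure the pseudorandomness of a pair by its \emph{deviation}, which combines a signed count of these with the variance of the degrees. Passing to the neighbourhood of one vertex can multiply the deviation by $q^2$. We prove that passing to the common neighbourhood of $s$ independent random vertices typically multiplies it by only $O(q^{s+8})$ (Lemma~\ref{lem:indep}). The reason is that the expected new deviation is a sum, over $4$-cycles, of a product of $s$ codegrees. We expand this product to second order, after truncating so that no factor exceeds $2q$. Embedding one colour class at a time then handles any graph on at most $b(H)$ vertices.

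To handle larger graphs, we show that the law of the random greedy embedding hardly depends on the order (Lemma~\ref{lem:order}). Exchanging the last two vertices changes nothing if they are not adjacent. By transitivity, the choice of the last vertex is irrelevant whenever the complement of the embedded graph is connected. If the complement is disconnected, then the embedded graph is a join, and the first step applies. This idea comes from the work of Lov\'asz, Saks and Schrijver~\cite{LSS} on orthogonal representations in general position. Kunszenti-Kov\'acs, Lov\'asz and Szegedy~\cite{KLS1,KLS2} developed exact versions of it for orthogonality graphs and Markov spaces.

Once the order is free, the subgraph $G$ is easy to treat. The Cauchy--Schwarz inequality bounds the irregularity of a pair of candidate sets by a signed count of $4$-cycles embedded last. We embed the $4$-cycle first instead, and then it sees only the original regular pair. That count is small by the densification technique of~\cite{CFZ} (Lemma~\ref{lem:dense}).

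For complete bipartite graphs in the host itself, Vinh~\cite{Vinh} had earlier improved on the general counting bound in $(n,d,\lambda)$-graphs.

\section{Preliminaries}\label{sec:prelim}

A \emph{kernel} on probability spaces $U$ and $W$ is a function $\nu\colon U\times W\to[0,q]$. We put $\nu^\circ:=\nu-1$, so that $|\nu^\circ|\le q$. The \emph{deviation} of $\nu$ is
\[\dev(\nu):=\E_a\big(\E_b\nu^\circ(a,b)\big)^2+\E_b\big(\E_a\nu^\circ(a,b)\big)^2+\E_{a,a'}\big(\E_b\nu^\circ(a,b)\nu^\circ(a',b)\big)^2,\]
where $a,a'\in U$ and $b\in W$. The last term is unchanged when $U$ and $W$ are exchanged. The \emph{cut norm} $\|g\|_\square$ is the maximum of $|\E\,g(a,b)f(a)f'(b)|$ over all $f$ and $f'$ with values in $[-1,1]$. Two applications of the Cauchy--Schwarz inequality give $\|\nu^\circ\|_\square\le\dev(\nu)^{1/4}$.

\begin{lemma}\label{lem:translate}
Let $k\ge1$ and $0<c,\eps\le1$. Suppose that $(U,W)$ is $(p,cp^k\sqrt{|U||W|})$-bijumbled in $\Gamma$, and $(\eps,p)$-regular with $p$-density $d$ in $G\subset\Gamma$. Then $d\le2$, and $\nu:=q\one_\Gamma$ satisfies
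\[\dev(\nu)\le51(k+1)cp^{2k-5}\qquad\text{and}\qquad\|q\one_G-d\|_\square\,,\ \|q\one_G-d\nu\|_\square\le8\eps+12c\,.\]
\end{lemma}

\begin{proof}
Let $\delta:=cp^{k-1}\le c$. Bijumbledness says that $|\E\,\nu^\circ\one_A\one_B|\le\delta\sqrt{\Pr(A)\Pr(B)}$ for all $A\subset U$ and $B\subset W$. In particular $d\le2$ and $\|\nu^\circ\|_\square\le4c$.

Let $f\colon W\to[-1,1]$ and $Z(a):=\E_b\nu^\circ(a,b)f(b)$. By convexity, $|\E\,Z\one_A|\le2\delta\sqrt{\Pr(A)}$ for all $A$. Taking $A=\{Z>\lambda\}$ and $A=\{Z<-\lambda\}$ gives $\Pr(|Z|>\lambda)\le8\delta^2/\lambda^2$. Since $|Z|\le q$ and $\ln(q/\delta)\le(k+1)q/c$, integration yields
\[\E Z^2\le\delta^2\big(1+16\ln(q/\delta)\big)\le17(k+1)cp^{2k-3}\,.\]
We use this with $f=1$, with $f=p\nu^\circ(a',\cdot)$, and with the sides exchanged. This bounds the three terms of $\dev(\nu)$.

If $\Pr(A),\Pr(B)\ge\eps$, then $|\E(q\one_G-d)\one_A\one_B|\le\eps$ by regularity. Otherwise $\E\,q\one_G\one_A\one_B$ and $\E\,d\one_A\one_B$ both lie in $[0,2\eps+c]$. So $\|q\one_G-d\|_\square\le8\eps+4c$, and the last bound follows because $\|d\nu^\circ\|_\square\le8c$.
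\end{proof}

\begin{lemma}[densification]\label{lem:dense}
Let $\dev(\nu)\le\kappa q^{-8}$, and let $g\colon U\times W\to\mathbb R$ satisfy $|g|\le\nu$ and $\|g\|_\square\le\kappa$. Then $\E_{b,b'}\big|\E_a\,g(a,b)g(a,b')\big|=o(1)$.
\end{lemma}

\begin{proof}
Let $\sigma(b,b')$ be the sign of $\E_a\,g(a,b)g(a,b')$, and let $h(a,b):=\E_{b'}\sigma(b,b')g(a,b')$. We have to bound $\E\,gh$, and $(\E\,gh)^2\le\E\nu\cdot\E\,\nu h^2$, where $\E\nu=1+o(1)$. The function $h^2$ is an average of products of a function of $a$ bounded by $q^2$ and a function of $b$ bounded by $1$. Hence $|\E\,\nu^\circ h^2|\le q^2\|\nu^\circ\|_\square\le\kappa^{1/4}$, and it remains to bound $\E h^2$.

Let $r(a):=\E_b\nu(a,b)$ and $\bar h:=h/\max(1,r)$. Since $|h|\le r$, we have $|\bar h|\le1$ and $|h-\bar h|\le|r-1|$. Also $\E(r-1)^2\le\kappa$. Therefore
\[\E h^2\le\E_b\,\E_{a,b'}\,\bar h(a,b)\sigma(b,b')g(a,b')+\E\,r|r-1|\le\|g\|_\square+\kappa+\sqrt\kappa=o(1)\,.\qedhere\]
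\end{proof}

\section{Neighbourhoods of independent vertices}\label{sec:indep}

The next lemma is where the factor of two is gained. The kernels $\nu_i$ in it may be identically $1$ on either side, which corresponds to a non-edge of $H$.

\begin{lemma}[independent vertices]\label{lem:indep}
For each $s$ there is $K\ge1$ such that the following holds. Let $U,W,X_1,\dots,X_s$ be probability spaces. Let $\nu$ be a kernel on $U\times W$, and let $\nu_i\colon X_i\times(U\sqcup W)\to[0,q]$ for $i\in[s]$. Suppose that $\nu$, and the restrictions of each $\nu_i$ to $X_i\times U$ and $X_i\times W$, have deviation at most $\theta$. Choose $x_i\in X_i$ independently, and let $w(a):=\prod_i\nu_i(x_i,a)$. Then for each $0<\zeta\le\frac12$, with probability at least $1-\zeta-K\zeta^{-2}q^s\theta$,
\begin{enumerate}
\item $\E_Uw$ and $\E_Ww$ are both $1\pm\zeta$, and
\item after reweighting $U$ and $W$ by $w$, we have $\dev(\nu)\le K\zeta^{-1}q^{s+8}\theta$.
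\end{enumerate}
\end{lemma}

\begin{proof}
Implicit constants depend only on $s$. A \emph{tuple} $T$ is a sequence of at most two points of $U$ and at most two points of $W$. In an expectation over tuples of a given shape, the points are independent. For a function $h$ on $U\sqcup W$ we write $h(T):=\prod_{a\in T}h(a)$. Let
\[f_i(T):=\E_{x\in X_i}\prod_{a\in T}\nu_i(x,a)\qquad\text{and}\qquad\Psi(T):=\sum_{T'\subset T}\sum_{i\in[s]}\big(f_i(T')-1\big)^2,\]
where $T'$ ranges over subtuples. Thus the expectation of $w(T)$ over $x_1,\dots,x_s$ is $\prod_if_i(T)$.

We first bound $\Psi$. The difference $f_i(T)-1$ is the sum of $\E_x\prod_{a\in T'}\nu_i^\circ(x,a)$ over non-empty $T'\subset T$. If $|T'|=1$, this term has second moment at most $\theta$. Otherwise its second moment is the expectation, over $x,x'\in X_i$, of a product of $|T'|$ factors $\E_a\nu_i^\circ(x,a)\nu_i^\circ(x',a)$. Each factor is bounded by $q^2$ and has second moment at most $\theta$. Hence
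\begin{equation}\label{eq:psi}
\E_T\Psi(T)=O(q^4\theta)\,,\qquad\text{and}\qquad\E_T\Psi(T)=O(\theta)\quad\text{if }|T|\le2\,.
\end{equation}

Call $T$ \emph{typical} if $|f_i(T')-1|\le1$ for all $i$ and all $T'\subset T$, and write $\one_{\rm typ}$ for the indicator of this. An atypical tuple has $\Psi(T)>1$. So, whether $T$ is typical or not,
\begin{equation}\label{eq:taylor}
\one_{\rm typ}(T)\prod_if_i(T)=1+\sum_i\big(f_i(T)-1\big)+O\big(\Psi(T)\big)\,.
\end{equation}
Call an atypical tuple \emph{minimal} if all its proper subtuples are typical. Adding a point to a tuple multiplies $f_i$ by at most $q$, so
\begin{equation}\label{eq:minimal}
\prod_if_i(T)\le(2q)^s\qquad\text{for every minimal }T\,.
\end{equation}

\begin{claim}\label{clm:size}
Let $w_j(a):=\prod_{i\le j}\nu_i(x_i,a)$. For each $j\le s$ we have $\Pr\big(|\E_Uw_j-1|>\zeta\big)=O(\zeta^{-2}q^s\theta)$, and likewise for $W$.
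\end{claim}

\begin{proof}
We may assume $j=s$, by replacing the later $\nu_i$ with $1$. Write $\E_Uw=Y+Y'$, where $Y$ is the contribution of the typical points. By~\eqref{eq:psi} we have $\E Y'=O(q^s\theta)$. A pair of typical points is typical or minimal. So~\eqref{eq:psi}, \eqref{eq:taylor} and~\eqref{eq:minimal} give
\begin{align*}
\E Y&=1+\sum_i\E_a\big(f_i(a)-1\big)+O(\theta)\,,\\
\E Y^2&=1+\sum_i\E_{a,a'}\big(f_i(a,a')-1\big)+O(q^s\theta)\,.
\end{align*}
Since $\E_{a,a'}\big(f_i(a,a')-2f_i(a)+1\big)=\E_x\big(\E_a\nu_i^\circ(x,a)\big)^2\le\theta$, we obtain $\E(Y-1)^2=O(q^s\theta)$. Now apply Markov's inequality to $(Y-1)^2$ and to $Y'$.
\end{proof}

For $h\ge0$ on $U\sqcup W$, define
\begin{align*}
\Lambda_1[h]&:=\E_a\,h(a)\big(\E_b\nu^\circ(a,b)h(b)\big)^2,\\
\Lambda_3[h]&:=\E_{a,a'}\,h(a)h(a')\big(\E_b\nu^\circ(a,b)\nu^\circ(a',b)h(b)\big)^2,
\end{align*}
and define $\Lambda_2$ like $\Lambda_1$ with the sides exchanged. If (a) holds, then the deviation in (b) is at most $16(\Lambda_1[w]+\Lambda_2[w]+\Lambda_3[w])$. Let $\Lambda$ be one of these three functionals. It is non-negative, and it has the form $\Lambda[h]=\E_T\lambda(T)h(T)$ with $|\lambda|\le q^4$. Moreover $\Lambda[1]\le\theta$.

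We claim that for each $i$,
\begin{equation}\label{eq:first}
0\le\E_T\lambda(T)f_i(T)=\E_x\Lambda[\nu_i(x,\cdot)]=O(q^4\theta)\,.
\end{equation}
In $\Lambda_3$ we can bound the two weights outside the square by $q$, exchange the sides, and do so again. This gives the bound $q^4\theta$. For $\Lambda_1$, and symmetrically for $\Lambda_2$, we have
\[\E_x\Lambda_1[\nu_i(x,\cdot)]\le2q\theta+2q\,\E_{b,b'}\Big[\E_a\nu^\circ(a,b)\nu^\circ(a,b')\cdot\E_x\nu_i^\circ(x,b)\nu_i^\circ(x,b')\Big]\le4q\theta\]
by the Cauchy--Schwarz inequality. This proves~\eqref{eq:first}.

Now consider the martingale
\[M_j:=\E_T\Big[\lambda(T)\one_{\rm typ}(T)w_j(T)\prod_{i>j}f_i(T)\Big]\,,\qquad j=0,\dots,s\,.\]
By~\eqref{eq:psi}, \eqref{eq:taylor} and~\eqref{eq:first}, we have $M_0=O(q^8\theta)$. Let $\cE$ be the event that $\E_Uw_j\le2$ and $\E_Ww_j\le2$ for all $j$. Let $\tau$ be the first $j$ for which this fails, with $\tau=s$ on $\cE$. Claim~\ref{clm:size} gives $\Pr(\cE^c)=O(q^s\theta)$. Both $\E_Uw_\tau$ and $\E_Ww_\tau$ are at most $2q$, so $|M_\tau|\le q^42^s(2q)^4$. By optional stopping,
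\begin{equation}\label{eq:stop}
\E[M_s\one_\cE]=M_0-\E[M_\tau\one_{\cE^c}]=O(q^{s+8}\theta)\,.
\end{equation}

The difference $\Lambda[w]-M_s$ is the contribution of the atypical tuples, each of which has a minimal subtuple. On $\cE$, averaging over a point outside this subtuple costs a factor of at most $2$. So, on $\cE$,
\[\big|\Lambda[w]-M_s\big|\le8q^4\sum\E_{T'}\big[\one(T'\text{ is minimal})\,w(T')\big]\,,\]
where the sum is over the at most $15$ possible positions of $T'$ in $T$. By~\eqref{eq:psi} and~\eqref{eq:minimal}, the right-hand side has expectation $O(q^{s+8}\theta)$. Together with~\eqref{eq:stop}, this shows that $\E\big[\Lambda[w]\one_\cE\big]=O(q^{s+8}\theta)$. Since $\Lambda[w]\ge0$, the lemma follows from Markov's inequality and Claim~\ref{clm:size}.
\end{proof}

\section{Changing the order}\label{sec:order}

An \emph{$H$-system} consists of probability spaces $(V_u)_{u\in V(H)}$ and a kernel $\nu_{uv}$ on $V_u\times V_v$ for each pair of vertices, with $\nu_{uv}\equiv1$ if $uv\notin E(H)$. Let $m(H):=2k(H)-6$, so that $|S|+8\chi(H[S])\le m(H)$ for each join $S$. The system is \emph{$\kappa$-fine} if all its kernels have deviation at most $\kappa q^{2-m(H)}$.

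For $S\subset V(H)$, a point $x_S\in\prod_{u\in S}V_u$ and a vertex $v\notin S$, let
\[\nu_S(x_S):=\prod_{\{u,u'\}\subset S}\nu_{uu'}(x_u,x_{u'})\qquad\text{and}\qquad z_v(x_S):=\E_{y\in V_v}\prod_{u\in S}\nu_{uv}(x_u,y)\,.\]
Let $\mu_S$ be the measure with density $\nu_S$ on $\prod_{u\in S}V_u$. Integrating out the coordinate $x_v$ of $\mu_{S+v}$ gives $z_v\mu_S$. The \emph{greedy process} goes through the vertices in a given order. Having chosen $x_S$, it samples $x_v$ from $V_v$ reweighted by $\prod_{u\in S}\nu_{uv}(x_u,\cdot)$, or from $V_v$ itself if $z_v(x_S)=0$.

Fix $0<\eta\le\frac12$. We call $x_S$ \emph{$\eta$-generic} if $z_v(x_T)=1\pm\eta$ for all $T\subset S$ and $v\in S\setminus T$, and we write $\cG_S$ for the set of such points. For any order of $S$,
\begin{equation}\label{eq:density}
\text{on $\cG_S$, the law of the greedy process has density $(1\pm\eta)^{-|S|}\nu_S$.}
\end{equation}
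In particular, $\mu_S(\cG_S)\le2^{|S|}$.

\begin{lemma}[joins]\label{lem:join}
Consider a $\kappa$-fine $H$-system. Let $u\ne v$ be vertices of a join $S$, let $R:=S-u-v$, and fix $\xi>0$. Let $\cB$ be the set of points $x_R$ which violate one of the conditions
\[z_u(x_R)=1\pm\xi\,,\quad z_v(x_R)=1\pm\xi\,,\quad\E_{x_v}\Big[\prod_{r\in R}\nu_{rv}(x_r,x_v)\cdot\big(z_u(x_{R+v})-1\big)^2\Big]\le\xi\,.\]
Then $\mu_R(\cG_R\cap\cB)=o(1)$.
\end{lemma}

\begin{proof}
Partition $R$ into independent sets $I_1,\dots,I_\ell$ with $\ell\le\chi(H[S])$, and run the greedy process on $R$ one class at a time. By~\eqref{eq:density}, it suffices to show that the outcome lies in $\cB$ with probability $o(1)$.

Fix a small $\zeta>0$. After $j$ classes, reweight the spaces of the remaining vertices of $S$ as in the definition of the process. Let $\theta_j$ be the largest deviation of a kernel between two of these spaces. The images of the vertices of $I_{j+1}$ are sampled independently from their current spaces. So Lemma~\ref{lem:indep} applies to each pair of vertices remaining after $I_{j+1}$. With probability at least $1-|S|^2\big(\zeta+K\zeta^{-2}q^{|I_{j+1}|}\theta_j\big)$, all the new weights have mean $1\pm\zeta$ and
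\[\theta_{j+1}\le K\zeta^{-1}q^{|I_{j+1}|+8}\theta_j\,.\]
We have $q^{|R|+8\ell}\theta_0\le\kappa$, since the system is $\kappa$-fine. Hence, as long as these steps succeed, $q^{|I_{j+1}|}\theta_j=o(1)$. They therefore all succeed with probability at least $1-|S|^3\zeta-o(1)$, and in that case $\theta_\ell=o(1)$.

Then $z_u:=z_u(x_R)$ and $z_v:=z_v(x_R)$ are both $(1\pm\zeta)^\ell$. Also, $z_u(x_{R+v})/z_u$ is the mean of $\nu_{uv}(\cdot,x_v)$ in the final space of $u$. So the expectation in the third condition is at most $2z_v\big((z_u-1)^2+z_u^2\theta_\ell\big)$. Thus $x_R\notin\cB$ if $\zeta$ and then $\kappa$ are small enough. As $\zeta$ can be arbitrarily small, the lemma follows.
\end{proof}

\begin{lemma}[order independence]\label{lem:order}
In a $\kappa$-fine $H$-system, the greedy process in any order yields an $\eta$-generic point with probability $1-o(1)$. Its laws for any two orders are at total variation distance $o(1)$.
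\end{lemma}

\begin{proof}
For $v\in S$, let $\cA_{S,v}$ be the set of points $x_S$ with $x_{S-v}\in\cG_{S-v}$ and $z_v(x_{S-v})=1\pm\eta$. For non-empty $S$ we have $\cG_S=\bigcap_{v\in S}\cA_{S,v}$. We prove by induction on $|S|$ that, for all $v\in S$,
\begin{align}
\mu_{S-v}\big(\cG_{S-v}\cap\{z_v\ne1\pm\eta\}\big)&=o(1)\,,\label{eq:A}\\
\mu_S\big(\cA_{S,v}\setminus\cG_S\big)&=o(1)\,.\label{eq:B}
\end{align}
Both statements are trivial if $|S|=1$, so let $|S|\ge2$. Below, $u$ is another vertex of $S$ and $R:=S-u-v$.

We begin with~\eqref{eq:A}. Suppose that $v$ has a non-neighbour $u\in S$. Then $z_v(x_{S-v})=z_v(x_R)$. Integrating out $x_u$ costs a factor $z_u(x_R)\le2$, and~\eqref{eq:A} follows from the same statement for $S-u$. If $v$ has no such non-neighbour, then $S$ is a join. Take any $u$ and any $\xi>0$, and apply Lemma~\ref{lem:join} with $u$ and $v$ exchanged. The left-hand side of~\eqref{eq:A} is at most $2\mu_R(\cG_R\cap\cB)+2^{|R|}\eta^{-2}\xi$. Since $\xi$ is arbitrary, \eqref{eq:A} follows.

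For~\eqref{eq:B} it suffices to show that, for all distinct $u,v\in S$,
\begin{equation}\label{eq:swap}
\mu_S\big(\cA_{S,v}\setminus\cA_{S,u}\big)=o(1)\,.
\end{equation}
A point $x\in\cA_{S,v}\setminus\cA_{S,u}$ has $x_R\in\cG_R$, and is of at least one of the following types.
\begin{enumerate}[label=(\roman*)]
\item $z_v(x_R)\ne1\pm\eta$.
\item $z_u(x_{R+v})\ne1\pm\eta$.
\item $z_u(x_{R+v})=1\pm\eta$ and $x_{R+v}\in\cA_{R+v,v}\setminus\cG_{R+v}$.
\end{enumerate}
The points of type (iii) have measure $o(1)$, as we see by integrating out $x_u$ and using~\eqref{eq:B} for $R+v$.

If $uv\notin E(H)$, then $z_v(x_R)=z_v(x_{R+u})$ and $z_u(x_{R+v})=z_u(x_R)$. These are $1\pm\eta$ on $\cA_{S,v}$, so types (i) and (ii) do not occur. Thus~\eqref{eq:swap} holds for non-edges. If $S$ is not a join, then the complement of $H[S]$ is connected, so there is a path $v=v_0,\dots,v_j=u$ of non-edges in $S$. In this case~\eqref{eq:swap} follows from
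\[\cA_{S,v}\setminus\cA_{S,u}\subset\bigcup_{i<j}\big(\cA_{S,v_i}\setminus\cA_{S,v_{i+1}}\big)\,.\]

If $S$ is a join, we apply Lemma~\ref{lem:join} with some $\xi<\eta$. Integrating out $x_v$ and then $x_u$ shows that the points of $\cA_{S,v}$ with $x_R\in\cB$ have measure at most $4\mu_R(\cG_R\cap\cB)=o(1)$. The other points are not of type (i). To bound those of type (ii), we integrate out $x_u$ and use that $z\le2\eta^{-2}(z-1)^2$ whenever $|z-1|>\eta$. Their measure is at most $2^{|R|+1}\eta^{-2}\xi$. Since $\xi$ is arbitrary, this proves~\eqref{eq:swap} and completes the induction.

By~\eqref{eq:density}, \eqref{eq:A} and~\eqref{eq:B}, at each step the probability that the greedy process passes from a generic point to a non-generic one is $o(1)$. This is the first assertion. Using~\eqref{eq:density} again, the laws for two orders are at distance at most $O(\eta)+o(1)$, where the implicit constant depends only on $H$. As $\eta$ is arbitrary, the second assertion follows.
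\end{proof}

\section{Inheritance and counting}\label{sec:inherit}

We now show that a function of small cut norm remains negligible at any stage of the greedy process.

\begin{lemma}[discrepancy]\label{lem:disc}
Consider an $H$-system whose kernels have deviation at most $\kappa q^{-m(H)}$. Let $uv\in E(H)$, and let $g\colon V_u\times V_v\to\mathbb R$ satisfy $|g|\le\nu_{uv}$ and $\|g\|_\square\le\kappa$. Put $\rho:=g/\nu_{uv}$, with $0/0:=0$. Let $x$ be the outcome of the greedy process in any order. If $|\alpha|,|\beta|\le1$, the function $\alpha$ does not depend on $x_v$, and $\beta$ does not depend on $x_u$, then
\[\E\big[\alpha(x)\beta(x)\rho(x_u,x_v)\big]=o(1)\,,\]
uniformly in $g$, $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
To \emph{clone} $v$ is to add a vertex $v'$, not adjacent to $v$, with the same neighbours, space and kernels. This raises $m(H)$ by at most one. Indeed, if a join contains both $v$ and $v'$, then they lie on the same side, and deleting $v'$ leaves a join of the same chromatic number. So the system stays $\kappa$-fine if we clone $v$ and then $u$. By Lemma~\ref{lem:order}, in each of these systems we may change the order at a cost of $o(1)$ in the expectation of any function bounded by $1$.

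Let $R:=V(H)-u-v$, and let $I$ be the expectation to be bounded. We indicate the order by a subscript. In the order $(R,u,v,v')$, the points $x_v$ and $x_{v'}$ are independent and identically distributed given $x_{R+u}$. So the Cauchy--Schwarz inequality gives
\[I^2\le\E_{(R,u,v,v')}\big[\beta(x_R,x_v)\beta(x_R,x_{v'})\rho(x_u,x_v)\rho(x_u,x_{v'})\big]+o(1)\,.\]
We change to the order $(R,v,v',u)$ and apply the Cauchy--Schwarz inequality again, this time cloning $u$. Then we change to the order $(v,v',u,u',R)$. The result is
\[I^4\le\E_{(v,v',u,u')}\big[\rho(x_u,x_v)\rho(x_u,x_{v'})\rho(x_{u'},x_v)\rho(x_{u'},x_{v'})\big]+o(1)\,.\]
Now $b:=x_v$ and $b':=x_{v'}$ are independent points of $V_v$. Let
\[F:=\E_a\,\nu_{uv}(a,b)\nu_{uv}(a,b')\qquad\text{and}\qquad F_g:=\E_a\,g(a,b)g(a,b')\,,\]
so that $|F_g|\le F$. By Lemma~\ref{lem:order}, we have $F\ge\frac12$ with probability $1-o(1)$. In that case the conditional expectation of the product is $(F_g/F)^2\le2|F_g|$. Since $m(H)\ge8$, Lemma~\ref{lem:dense} shows that $\E|F_g|=o(1)$.
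\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\nu_{uv}:=q\one_\Gamma$ for $uv\in E(H)$. By Lemma~\ref{lem:translate}, all deviations are $O(cq^{-m(H)})$. So Lemmas~\ref{lem:order} and~\ref{lem:disc} apply to this system and to its restrictions to induced subgraphs of $H$. The greedy process is the random greedy embedding. Let $R$ be the set of vertices embedded at some time, and let $v\notin R$. The number of choices of $R$, $u$ and $v$ is bounded, so it suffices to prove each assertion for one choice, with probability $1-o(1)$.

We have $|C_\Gamma(v)|=z_v(x_R)p^{|J(v)|}|V_v|$. So (a) follows from Lemma~\ref{lem:order} applied to $H[R+v]$.

For (b), let $Y:=|C_G(v)|/|C_\Gamma(v)|-\prod_{u\in J(v)}d_{uv}$, with $Y:=0$ if $C_\Gamma(v)$ is empty. Let $\alpha$ be the sign of $Y$, which is a function of $x_R$. If we embed $v$ next, then
\[\E|Y|=\E\Big[\alpha\Big(\prod_{u\in J(v)}\one_G(x_u,x_v)-\prod_{u\in J(v)}d_{uv}\Big)\Big]\,.\]
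The difference of the products telescopes into a sum of terms $\big(\one_G(x_u,x_v)-d_{uv}\big)\beta_u$, where $|\beta_u|\le2^{|J(v)|}$ and $\beta_u$ does not depend on $x_u$. If $\alpha\ne0$, then $x_ux_v\in E(\Gamma)$. So each term contributes $o(1)$, by Lemma~\ref{lem:disc} with $g=\frac12(q\one_G-d_{uv}\nu_{uv})$. Hence $\E|Y|=o(1)$, which together with (a) gives (b).

For (c), we work in $H[R+u+v]$ and replace $\nu_{uv}$ by $\bar\nu:=\frac12(1+\nu_{uv})$. This does not increase the deviation or change the law of $x_R$. The function $g:=\frac14(q\one_G-d_{uv})$ satisfies $|g|\le\bar\nu$ and $\|g\|_\square=o(1)$. We use the order $(R,u,v)$, and we disregard the event, of probability $o(1)$, that $C_\Gamma(u)$ or $C_\Gamma(v)$ is empty. Let
\[\bar z(a):=\E_{b\in C_\Gamma(v)}\bar\nu(a,b)\qquad\text{and}\qquad C':=\{a\in C_\Gamma(u)\colon\bar z(a)\le2\}\,.\]
In the modified system, $x_u$ is uniform in $C_\Gamma(u)$ and $\bar z(x_u)=z_v(x_{R+u})/z_v(x_R)$. Lemma~\ref{lem:order} with $\eta=\frac13$ gives $x_u\in C'$ with probability $1-o(1)$. So the expected proportion of $C_\Gamma(u)$ outside $C'$ is $o(1)$.

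For each $x_R$, choose $A\subset C'$ and $B\subset C_\Gamma(v)$ to maximise
\[Q:=\frac{\big|e_G(A,B)-d_{uv}p|A||B|\big|}{p|C_\Gamma(u)||C_\Gamma(v)|}\,.\]
Let $\alpha:=\pm\frac12\one_A(x_u)\bar z(x_u)$ and $\beta:=\one_B(x_v)$. With the appropriate sign, the conditional expectation of $\alpha\beta g/\bar\nu$ given $x_R$ is exactly $Q/8$. Lemma~\ref{lem:disc} yields $\E Q=o(1)$, and (c) follows by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Run the random greedy embedding in any order. By parts (a) and (b) of Theorem~\ref{thm:main}, apart from an event of probability $o(1)$, each $x_v$ lies in $C_G(v)$ with conditional probability $\prod_{u\in J(v)}d_{uv}+o(1)$. So the outcome is a homomorphism to $G$ with probability $\prod_{uv\in E(H)}d_{uv}+o(1)$. By Lemma~\ref{lem:order}, it is also $\eta$-generic with probability $1-o(1)$. By~\eqref{eq:density}, each $\eta$-generic homomorphism occurs with probability at most
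\[(1-\eta)^{-v(H)}\Big(p^{e(H)}\prod_u|V_u|\Big)^{-1}.\]
Since all $d_{uv}\le2$, the theorem follows if $\eta$ is small enough.
\end{proof}

\section{Embedding large graphs}\label{sec:embed}

We use the Lov\'asz Local Lemma~\cite{AS} in the following form. Suppose that finitely many events are determined by independent variables. If, for each event, the probabilities of the events sharing a variable with it (itself included) sum to at most $\frac14$, then with positive probability none of them occurs.

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Colour $H$ properly with $\Delta+1$ colours, and order its vertices by colour. Give each $V_v$ an independent random linear order. Going through $V(H)$, let $x_v$ be the first element of $C_G(v)$, or of $V_v$ if $C_G(v)$ is empty. Call $D\subset V(H)$ \emph{closed} if it contains all earlier neighbours of its members. Then $x_D$ depends only on the linear orders belonging to $D$. Let $D_u$ be the smallest closed set containing $u$, and let $L:=(\Delta+1)^\Delta$. We have $|D_u|\le L$, and each vertex lies in at most $L$ of the sets $D_u$.

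Let $\lambda:=\frac12d^\Delta$ and $K:=(2/\lambda)^{2L}$. A closed set $D$ \emph{succeeds} if $x_D$ is injective and $\frac12$-generic, and each $v\in D$ has $|C_G(v)|\ge\lambda p^{|J(v)|}|V_v|$ when it is embedded. In that case $x_D$ is a copy of $H[D]$ in $G$.

\begin{claim}\label{clm:succeed}
Let $D$ be closed with $|D|\le2L$. Then $D$ succeeds with probability $1-o(1)$, where the error term depends only on $\Delta$, $d$, $\eps$ and $c$. Moreover, for all $v\in D$ and $y\in V_v$, the probability that $D$ succeeds and $x_v=y$ is at most $K/|V_v|$.
\end{claim}

\begin{proof}
There are boundedly many possibilities for $H[D]$, and $k(H[D])\le k(H)$. Stop the process on $D$ at the first vertex $v$ with $|C_G(v)|<\lambda p^{|J(v)|}|V_v|$ or $|C_\Gamma(v)|>2p^{|J(v)|}|V_v|$. Every trajectory of the stopped process is at most $K$ times as likely as it is in the random greedy embedding of $H[D]$. So it suffices to show that the random greedy embedding has, with probability $1-o(1)$, no such vertex and a generic, injective outcome. Theorem~\ref{thm:main} and Lemma~\ref{lem:order} give everything except injectivity. Adjacent vertices have distinct images, as their sets are disjoint. For non-adjacent $u$ and $v$, Lemma~\ref{lem:order} allows us to embed them first, and then $x_u=x_v$ with probability at most $1/|V_v|\le c$.

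Each successful outcome has probability at most $\lambda^{-|D|}\mu_D(\{x_D\})$. Integrating out the coordinates other than $x_v$ one at a time gives $\mu_D(\cG_D\cap\{x_v=y\})\le2^{|D|}/|V_v|$. This proves the second assertion.
\end{proof}

We define one bad event for each pair $u,v\in V(H)$, allowing $u=v$. If $D_u\cap D_v\ne\emptyset$, the event is that $D_u\cup D_v$ does not succeed. This has probability $o(1)$. If $D_u\cap D_v=\emptyset$, the event is that both sets succeed and $x_u=x_v$. By independence and Claim~\ref{clm:succeed}, this has probability at most $K/|V_v|\le Kc/v(H)$.

Each bad event depends on at most $2L$ of the linear orders. Each linear order affects at most $L^3$ events of the first kind and at most $Lv(H)$ of the second. So the sums in the Local Lemma are at most $2L\big(L^3\cdot o(1)+LKc\big)$, which is less than $\frac14$ when $\eps$ and $c$ are small. If no bad event occurs, then $x$ is the required copy of $H$.
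\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $q$ be a large prime, and let $\langle\cdot,\cdot\rangle$ be a non-degenerate bilinear form on $\F_q^D$. Take disjoint copies $V_u$ of $\F_q^D$. For each edge $uv$ of $H$, choose an orientation and a constant $\sigma_{uv}\in\F_q$, and join $x\in V_u$ to $y\in V_v$ in $\Gamma$ if $\langle x,y\rangle=\sigma_{uv}$. If $\psi$ is a non-trivial additive character, then
\[\Big|e_\Gamma(A,B)-\frac{|A||B|}q\Big|\le\frac1q\sum_{\tau\ne0}\Big|\sum_{x\in A,\,y\in B}\psi\big(\tau\langle x,y\rangle\big)\Big|\le q^{D/2}\sqrt{|A||B|}\]
by the Cauchy--Schwarz inequality and Parseval's identity. So, given $k<D/2$ and $\eps,c>0$, for large $q$ we obtain an $(H,p,cp^k,\eps)$-setup with $G$ empty. If $D\ge3$, we may instead take $G=\Gamma$, and then all $d_{uv}$ tend to $1$ as $q\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Let $S$ be a join of size $b(H)$, with sides $A+u$ and $B+v$, where $u\notin A$ and $v\notin B$. Take the standard inner product in dimension $D=|A|+|B|=b(H)-2$. Let $\sigma_{uv}=1$, and let all other constants be $0$. We embed $A\cup B$ first, then $u$, and then $v$.

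Suppose that Theorem~\ref{thm:main}(a) holds with $\eta=\frac12$ just before $u$ is embedded. Then the equations defining $C_\Gamma(u)$ are linearly independent, and so are those defining $C_\Gamma(v)$. Hence the images of $A$ and $B$ span subspaces $P$ and $P'$ of dimensions $|A|$ and $|B|$. These subspaces are orthogonal, so $P'=P^\perp$. Thus $C_\Gamma(u)\subset P$ and $C_\Gamma(v)\subset P^\perp$, and there is no edge between the two candidate sets. Once $u$ is embedded, $C_\Gamma(v)$ is empty. So the conclusion fails with probability $1$.

(b) Take an alternating form in dimension $D=2t-4$. Let $u$ and $v$ be the last two vertices, let $\sigma_{uv}=1$, and let all other constants be $0$. If $C_\Gamma(u)$ has the expected size when $t-2$ vertices are embedded, then their images span a subspace $P$ of dimension $t-2$ with $P=P^\perp$. Both candidate sets equal $P$, and we conclude as in (a).

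(c) Take the standard inner product. A symmetric $t\times t$ matrix of rank $r$ is determined by any $r$ of its rows which span its row space, because the corresponding principal submatrix is non-singular. These rows have $rt-\binom r2$ free entries. So there are at most $2^tq^N$ symmetric matrices of rank at most $D$, where
\[N=Dt-\binom D2=\binom{t+1}2-\binom{t-D+1}2<\binom{t+1}2-t-\bar e=e(H)\,.\]
For $q>2^t$ we can therefore choose the constants $\sigma_{uv}$ so that no such matrix agrees with all of them. The Gram matrix of a copy of $H$ would be such a matrix. Hence $n(H;\Gamma)=0$, and Theorem~\ref{thm:count} fails for $G=\Gamma$.
\end{proof}

Corollary~\ref{cor:near} follows from Theorems~\ref{thm:count} and~\ref{thm:lower}(c), since $b(H)\le t$.

\end{document}
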